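\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\I}{\mathbb{I}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\begin{document}

\title[Hyperspaces of countable compacta: a direct proof]{A direct proof of the characterization of\\ hyperspaces of countable compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banakh, Krupski and Omiljanowski identified the hyperspace $\Hh(X)$ of countable compacta, and the hyperspaces $\A_\w(X)$, $\A_{\w+1}(X)$ of infinite compacta with finitely or countably many accumulation points, when $X$ is a nondegenerate, connected, locally connected Polish space that is locally compact or nowhere locally compact. We give a short proof in which the axioms of an absorbing set are read off from one explicit deformation. The alternative concerning local compactness is not needed. The same deformation shows that, for all these $X$ and all $n\in\N$, the infinite compacta with at most $n$ accumulation points form a copy of $c_0$.
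\end{abstract}

\maketitle

\section{Introduction}

Throughout, spaces are separable and metrizable, and maps are continuous. We write $\I=[0,1]$, $\J=[-1,1]$, $Q=\I^\w$, and $\cong$ for ``is homeomorphic to''.

For a space $X$, let $\K(X)$ be the space of its nonempty compact subsets with the Hausdorff metric, and let $\F(X)$ consist of the finite ones. With $K'$ denoting the set of accumulation points of $K$, consider
\begin{itemize}
\item $\A_n(X)=\{K\in\K(X):1\le|K'|\le n\}$ for $n\in\N$,
\item $\A_\w(X)=\{K\in\K(X):1\le|K'|<\w\}$,
\item $\Hh(X)=\{K\in\K(X):|K'|\le\w\}$ and $\A_{\w+1}(X)=\Hh(X)\setminus\F(X)$.
\end{itemize}
Thus $\Hh(X)$ is the family of countable compacta. For $x\in Q$, abbreviate $x_{2^n(2m+1)}$ to $x_{n,m}$ and put
$$\Pi_3=\{x\in Q:\forall n\ \forall^\infty m\ \ x_{n,m}=0\},\qquad
\Sigma_4=\{x\in Q:\forall^\infty n\ \forall^\infty m\ \ x_{n,m}=0\},$$
where $\forall^\infty$ means ``for all but finitely many''.

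R.~Cauty~\cite{Ca} recognized $\Hh(\I)$ as a coanalytic absorbing set. The main theorem of T.~Banakh, P.~Krupski and K.~Omiljanowski \cite[Theorem 8.5]{BKO} states that
\begin{equation}\label{e:main}
\A_\w(X)\cong\Sigma_4,\qquad \A_{\w+1}(X)\cong\Hh(X)\cong\Hh(\I)
\end{equation}
for a nondegenerate, connected, locally connected Polish space $X$ that is either locally compact or nowhere locally compact. For compact $X$ it gives homeomorphisms of the corresponding pairs. The difficult point is strong universality. In~\cite{BKO} it is deduced from Banakh's theorem on coideals in Lawson semilattices, which is the subject of a separate paper~\cite{Ba}, and from Cauty's theorem. The nowhere locally compact case needs, in addition, Curtis's theorem that $\K(X)$ is then a Hilbert manifold~\cite{Cu}, and the passage from pairs to spaces due to Banakh and Cauty~\cite{BC}.

We prove the full theorem without these four results (Theorem~\ref{t:main}). From infinite-dimensional topology we quote only the uniqueness of absorbing sets, two standard facts on ANR's, and the classical description of $\K(X)$ and $\F(X)$. The argument does not distinguish between compact, locally compact and other spaces, so \eqref{e:main} holds for \emph{every} nondegenerate, connected, locally connected Polish $X$. At no extra cost it gives
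$$\A_n(X)\cong\Pi_3\cong c_0=\{x\in\R^\w:\lim x_i=0\}\qquad(n\in\N).$$
This was proved in~\cite{BKO} for intervals and the circle. The general case appears to be new, and it settles for all Peano continua the question raised in \cite[Remark 9.6]{BKO}.

The idea is to move each compactum slightly, so that it becomes the union of a finite set and \emph{exactly one} small copy of a set $r(q)\subset\J$. The set $r(q)$ records a parameter $q\in Q$ in a way that survives rescaling and finite changes. The copy lies on one of countably many fixed arcs. The arc cannot be chosen continuously, and it need not be, since the transition from one arc to another can be made through finite sets.

Several ingredients are borrowed. The map $\lambda$ in Section~\ref{s:hyp}, and the merging of local modifications by taking their union, come from~\cite{Ba}. The shape of formula~\eqref{e:g} follows H.~Gladdines and J.~van Mill~\cite{GM}. The Borel reductions, and the storing of $q$ in the tail of a sequence on the negative half of $\J$, are adapted from \cite[Sections 6, 8 and 11]{BKO}. The sets $Z_k$ in Lemma~\ref{l:Z} go back to~\cite{Ca}. Our contribution is the choice of arcs and weights in Lemma~\ref{l:mark}, which leaves a single decodable copy, and its use through the criterion of Section~\ref{s:crit}.

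\section{Preliminaries on absorbing sets}

All metrics are denoted by $d$, and $d(x,\emptyset)=\infty$. The letter $\C$ stands for one of the classes $\mathbf\Pi^0_3$, $\mathbf\Sigma^0_4$, $\mathbf\Pi^1_1$ of absolute $F_{\sigma\delta}$, absolute $F_{\sigma\delta\sigma}$ and coanalytic spaces. The terminology is that of~\cite{BRZ}.

A map $f:T\to N$ is \emph{approximable} by maps of a given kind if for every map $\e:N\to(0,1]$ there is such a map $g$ with $d(f(x),g(x))\le\e(f(x))$ for all $x$. This is equivalent to approximation with respect to open covers of $N$.

Let $N$ be an ANR.
\begin{itemize}
\item A closed set $Z\subset N$ is a \emph{$Z$-set} if every map $Q\to N$ is approximable by maps missing $Z$. A \emph{$Z$-embedding} is an embedding onto a $Z$-set.
\item A set $Y\subset N$ is \emph{homotopy dense} if there is a map $H:N\times\I\to N$ with $H(x,0)=x$ and $H(x,t)\in Y$ for $t>0$.
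\item $N$ has \emph{SDAP} if every map $\bigoplus_{n\in\N}\I^n\to N$ is approximable by maps $g$ for which the family $(g(\I^n))_{n\in\N}$ is discrete.
\end{itemize}

\begin{fact}[{\cite[\S1.2]{BRZ}}]\label{f:AR}
A homotopy dense subset of an AR is an AR.
\end{fact}

In an ANR that is compact or has SDAP, all $Z$-sets are strong $Z$-sets \cite[\S1.4]{BRZ}. We use this through the following form of \cite[Lemma 1.1]{BM}.

\begin{fact}\label{f:push}
Let $N$ be an ANR that is compact or has SDAP, let $B$ be closed in a space $T$, and let $f:T\to N$ be a map that is a $Z$-embedding on $B$. Then $f$ is approximable by maps $f_1$ that agree with $f$ on $B$ and satisfy
\begin{equation}\label{e:push}
\text{if $b\in B$ and $f_1(x_n)\to f_1(b)$, then $x_n\to b$.}
\end{equation}
\end{fact}

Condition \eqref{e:push} says that $f_1(T\setminus B)$ misses $f(B)$ and that $f_1$ is closed over $f(B)$.

An ANR $Y\in\C$ is \emph{$\C$-absorbing} if it has SDAP, is a countable union of $Z$-sets, and satisfies:
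\begin{itemize}
\item[(U1)] if $B$ is closed in $C\in\C$, then every map $f:C\to Y$ that is a $Z$-embedding on $B$ is approximable by $Z$-embeddings equal to $f$ on $B$.
\end{itemize}
Let $M$ be a compact ANR. A pair $(M,Y)$ with $Y\in\C$ is \emph{$\vec\C$-absorbing} if $Y$ is covered by countably many $Z$-sets of $M$ and:
\begin{itemize}
\item[(U2)] if $B$ is closed in a compact space $T$ and $C\subset T$ is in $\C$, then every map $f:T\to M$ that is a $Z$-embedding on $B$ and has $B\cap f^{-1}(Y)=B\cap C$ is approximable by $Z$-embeddings $g$ equal to $f$ on $B$ with $g^{-1}(Y)=C$.
\end{itemize}

\begin{theorem}[{\cite{BM}; see \cite[1.6.3 and 1.7.7]{BRZ}}]\label{t:uniq}
All $\C$-absorbing AR's are homeomorphic. All $\vec\C$-absorbing pairs $(M,Y)$ with $M\cong Q$ are homeomorphic.
\end{theorem}

\section{A criterion for absorbing sets}\label{s:crit}

Let $Y\subset M$ and $C\subset Q$. A \emph{$C$-marking} of $(M,Y)$ is a map $\Phi:M\times Q\times(0,1]\to M$ such that
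\begin{itemize}
\item[(M1)] $d(\Phi(x,q,t),x)\le t$;
\item[(M2)] if $\Phi(x,q,t)=\Phi(\tilde x,\tilde q,\tilde t)$, then $q=\tilde q$;
\item[(M3)] if $q\in C$, then $\Phi(x,q,t)\in Y$;
\item[(M4)] if $\Phi(x_n,q_n,t_n)\to y\in Y$, $q_n\to q$ and $t_n\to t>0$, then $q\in C$.
\end{itemize}
In particular, $\Phi(x,q,t)\in Y$ if and only if $q\in C$.

\begin{theorem}\label{t:crit}
Let $M$ be an AR and let $Y\in\C$ be a subset covered by countably many $Z$-sets of $M$. Suppose that $(M,Y)$ has a $C$-marking for every $C\subset Q$ in $\C$. Then $Y$ is a $\C$-absorbing AR. If $M$ is compact, then $(M,Y)$ is $\vec\C$-absorbing.
\end{theorem}

\begin{proof}
A $Q$-marking with $q$ fixed shows that $Y$ is homotopy dense in $M$, so $Y$ is an AR. If $Z$ is a $Z$-set in $M$, a map $Q\to Y$ can be pushed off $Z$ and then, by compactness, back into $Y$ without meeting $Z$. Hence $Y$ is a countable union of its own $Z$-sets.

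\smallskip
\emph{SDAP.} Take distinct points $q_n\ne q$ converging to $q$ in $Q$, and a $(Q\setminus\{q\})$-marking $\Phi$. Given maps $f:\bigoplus_n\I^n\to Y$ and $\e:Y\to(0,1]$, put
$$g(z)=\Phi\bigl(f(z),q_n,\e(f(z))\bigr)\quad\text{for }z\in\I^n.$$
The compacta $g(\I^n)\subset Y$ are pairwise disjoint by (M2). If they do not form a discrete family, then $g(z_k)\to y\in Y$ for some $z_k\in\I^{n_k}$ with $n_k\to\infty$. By (M4), $\e(f(z_k))\to0$. Then $f(z_k)\to y$ by (M1), so $\e(y)=0$, which is impossible.

\smallskip
\emph{Conditions \textup{(U1)} and \textup{(U2)}.} Put $N=Y$ and $T=C$ in the first case, and $N=M$ in the second. By Fact~\ref{f:push}, we may assume that $f:T\to N$ itself satisfies \eqref{e:push}. Embed $T$ in $Q$ so that its closure omits a point $q_0$, and let $\Phi$ be a $(C\cup\{q_0\})$-marking. Given $\e:N\to(0,1]$, put
$$\mu(x)=\e(f(x))\cdot\min\bigl\{1,\tfrac12d(f(x),f(B))\bigr\}.$$
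This function vanishes exactly on $B$. Define $g=f$ on $B$ and
\begin{equation}\label{e:g}
g(x)=\Phi\bigl(f(x),x,\mu(x)\bigr)\quad\text{for }x\in T\setminus B.
\end{equation}
Then $g^{-1}(Y)=C$, so $g$ takes values in $N$. By (M1), $g$ is continuous, $d(g(x),f(x))\le\e(f(x))$, and $g(T\setminus B)$ misses $f(B)$. Together with (M2), this shows that $g$ is injective.

The map $g:T\to N$ is closed. This is automatic for (U2). For (U1), let $g(x_n)\to y\in Y$; we need a subsequence of $(x_n)$ converging in $C$. We may assume that $x_n\to q\in Q\setminus\{q_0\}$ and $\mu(x_n)\to t$. If $t>0$, then $q\in C$ by (M4). If $t=0$, then $f(x_n)\to y$. Since $\e(y)>0$, it follows that $y\in f(B)$, and $(x_n)$ converges in $C$ by \eqref{e:push}.

Finally, $g(T)$ is a $Z$-set. Every map $Q\to N$ is approximable by maps $h$ missing $f(B)$. For small $t$, the map $\Phi(h(\cdot),q_0,t):Q\to Y$ is close to $h$ and still misses $f(B)$. It misses $g(T\setminus B)$ by (M2).
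\end{proof}

\section{Descriptive complexity and reductions}

The following estimates are known (see \cite[Section 2]{BKO}).

\begin{lemma}\label{l:class}
If $X$ is Polish, then $\A_n(X)\in\mathbf\Pi^0_3$ for $n\in\N$, $\A_\w(X)\in\mathbf\Sigma^0_4$, and $\A_{\w+1}(X),\Hh(X)\in\mathbf\Pi^1_1$.
\end{lemma}

\begin{proof}
Let $D\subset X$ be countable and dense. We have $|K'|\le n$ if and only if, for each $k\in\N$, there are $m\in\N$ and $S\subset D$ with $|S|\le n$ such that at most $m$ points $x\in K$ satisfy $d(x,S)>1/k$. For fixed $k,m,S$ this is a closed condition on $K$, so $\{K:|K'|\le n\}$ is $F_{\sigma\delta}$ in the Polish space $\K(X)$. The set $\F(X)$ is $F_\sigma$, and $\Hh(X)$ is coanalytic \cite[(27.5)]{Ke}. All the assertions follow.
\end{proof}

From now on, $\A$ denotes one of $\A_n$, $\A_\w$, $\A_{\w+1}$, $\Hh$, and \emph{the class of $\A$} is the one assigned to it in Lemma~\ref{l:class}. We also fix a function $\nu:\w\to\w$ that takes every value infinitely often.

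\begin{lemma}\label{l:borel}
For every $F_{\sigma\delta\sigma}$-set $C\subset Q$ there are maps $\xi_{n,m}:Q\to\I$ $(n,m\in\w)$ such that the set
$$W(q)=\{n:\xi_{n,m}(q)>0\text{ for infinitely many }m\}$$
is finite if and only if $q\in C$. If $C$ is $F_{\sigma\delta}$, we can also have $W(q)=\emptyset$ for $q\in C$.
\end{lemma}

\begin{proof}
Write $Q\setminus C$ as the intersection of a decreasing sequence of $G_{\delta\sigma}$-sets. A $G_{\delta\sigma}$-set $\bigcup_kA_k$, with each $A_k$ a $G_\delta$, is a disjoint union of countably many $G_\delta$-sets. Indeed, pass to the sets $A_k\setminus\bigcup_{l<k}A_l$ and split the $F_\sigma$-set $Q\setminus\bigcup_{l<k}A_l$ into differences of closed sets. List the pieces of all terms of the sequence as $G_0,G_1,\dots$, keeping repetitions. Then $q\in C$ if and only if $q\in G_n$ for only finitely many $n$. If $C$ is $F_{\sigma\delta}$, take instead increasing $G_\delta$-sets $G_n$ with union $Q\setminus C$.

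Write $Q\setminus G_n$ as an increasing union of closed sets $F_{n,m}$, and put $\xi_{n,m}(q)=\min\{1,d(q,F_{n,m})\}$. Then $W(q)=\{n:q\in G_n\}$.
\end{proof}

The next lemma adapts Hurewicz's classical reduction to the connected domain $Q$. It is all that we need in place of Cauty's theorem.

\begin{lemma}\label{l:coan}
For every coanalytic $C\subset Q$ there is a map $\rho:Q\to\K(\I)$ such that $\rho(q)$ is countable if and only if $q\in C$.
\end{lemma}

\begin{proof}
Let $P\subset\{0,1\}^\N$ consist of the sequences with infinitely many ones, so that $P\cong\w^\w\times\w^\w$. The set $Q\setminus C$ is the projection of a closed subset of $Q\times\w^\w$. Multiplying that subset by $\w^\w$, we get a closed set $F\subset Q\times P$ whose section over $q$ is empty for $q\in C$ and uncountable for $q\notin C$. For a finite binary sequence $\sigma$, let $A_\sigma$ be the set of all $q$ such that $(q,s)\in F$ for some $s$ extending $\sigma$. Define a map $h:Q\times\{0,1\}^\N\to\I$ by
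$$h(q,s)=\sum_{n\ge1}3^{-n}s_n\max\{0,\,1-n\,d(q,A_{s|n})\},$$
where $s|n=(s_1,\dots,s_n)$, and put $\rho(q)=h(\{q\}\times\{0,1\}^\N)$.

If $(q,s)\in F$, then $h(q,s)=\sum3^{-n}s_n$. So $\rho(q)$ is uncountable for $q\notin C$. Let $q\in C$. Then the series has finitely many nonzero terms for every $s$. This is clear if $s\notin P$. If $s\in P$, then a neighborhood of $(q,s)$ misses $F$, so $d(q,A_{s|n})$ is eventually bounded away from $0$. As the $n$-th term depends only on $s|n$, the set $\rho(q)$ is countable.
\end{proof}

\begin{lemma}\label{l:r}
For every $C\subset Q$ in the class of $\A$ there is a map $r:Q\to\K(\J)$ such that
\begin{itemize}
\item[(R1)] $0\in r(q)'$ for all $q$, and $r(q)\in\A(\J)$ if and only if $q\in C$;
\item[(R2)] if $v,\tilde v>0$ and the sets $v\cdot r(q)$, $\tilde v\cdot r(\tilde q)$ differ by a finite set, then $q=\tilde q$.
\end{itemize}
\end{lemma}

\begin{proof}
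For $\A_{\w+1}$ and $\Hh$, take $\rho$ from Lemma~\ref{l:coan}. For the other hyperspaces, use Lemma~\ref{l:borel} and let $\rho(q)$ be the closure of
$$\{2^{-n-1}+2^{-n-m-2}\xi_{n,m}(q):n,m\in\w\},$$
so that $\rho(q)'=\{0\}\cup\{2^{-n-1}:n\in W(q)\}$. Put
$$\theta_k(q)=3^{-\nu(k)-1}(1+q_{\nu(k)}),\qquad
r(q)=\rho(q)\cup\{0\}\cup\{-\theta_0(q)\cdots\theta_k(q):k\in\w\}.$$
Since $0<\theta_k\le2/3$, the map $r$ is continuous and $r(q)'=\rho(q)'\cup\{0\}$. This gives (R1).

List the negative points of $v\cdot r(q)$ in increasing order. The numbers that occur infinitely often as ratios of consecutive terms are exactly $3^{-j-1}(1+q_j)$, $j\in\w$. This set of numbers does not depend on $v$ and is unaffected by finite changes of $v\cdot r(q)$. It determines $q$, because the intervals $[3^{-j-1},2\cdot3^{-j-1}]$ are pairwise disjoint.
\end{proof}

\section{The model spaces $\Pi_3$ and $\Sigma_4$}

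\begin{theorem}\label{t:model}
The sets $\Pi_3$ and $\Sigma_4$ are absorbing AR's for $\mathbf\Pi^0_3$ and $\mathbf\Sigma^0_4$, respectively. The pairs $(Q,\Pi_3)$ and $(Q,\Sigma_4)$ are absorbing for the same classes.
\end{theorem}

\begin{proof}
Let $Y$ be either set. It belongs to the stated class and is covered by the $Z$-sets $\{x\in Q:x_k=0\}$. By Theorem~\ref{t:crit}, it suffices to find a $C$-marking for each $C\subset Q$ in that class. Using Lemma~\ref{l:borel}, define $y:Q\to Q$ by
$$y(q)_0=0,\qquad y(q)_{n,0}=q_{\nu(n)},\qquad y(q)_{n,m}=\xi_{n,m}(q)\quad(m\ge1).$$
If $x$ agrees with $y(q)$ in all but finitely many coordinates, then $x$ determines $q$, and $x\in Y$ if and only if $q\in C$. Put
$$\Phi(x,q,t)_k=(1-\tau_k)x_k+\tau_k\,y(q)_k,\quad\text{where }\tau_k=\min\{1,kt\}.$$
Then (M1) holds for the metric $\sum_k2^{-k-1}|x_k-\tilde x_k|$. Conditions (M2)--(M4) hold because $\Phi(x,q,t)_k=y(q)_k$ for $k\ge1/t$.
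\end{proof}

\section{Absorbing properties of the hyperspaces}\label{s:hyp}

In this section, $X$ is a nondegenerate, connected, locally connected Polish space and $M=\K(X)$. By the Mazurkiewicz--Moore--Menger theorem, $X$ is locally arcwise connected. It has no isolated points, so every nonempty open subset of $X$ contains an arc.

\begin{fact}\label{f:hyp}
$M$ is an AR~\cite{Cu}, and $\F(X)$ is homotopy dense in $M$ \textup{(\cite{CN}; see also \cite[5.1]{KSY})}. If $X$ is compact, then $M\cong Q$~\cite{CS}.
\end{fact}

Fix a map $H:M\times\I\to M$ such that $H(K,t)$ is finite for $t>0$ and $d(H(K,t),K)\le t$. To obtain the inequality, reparametrize time by the inverse of the increasing function $s\mapsto s+\max_{u\le s}d(H(K,u),K)$.

As $M$ is an AR, there is a map $\lambda:M\times M\times\I\to M$ with
$$\lambda(K,S,0)=\lambda(K,K,s)=K,\qquad\lambda(K,S,1)=S.$$
Following \cite[Lemma 4]{Ba}, replace it by $H\bigl(\lambda(K,S,s),\min\{s,1-s,d(K,S)\}\bigr)$. The identities are preserved, and now
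\begin{equation}\label{e:fin}
\lambda(K,S,s)\setminus K\ \text{ is finite whenever }s<1.
\end{equation}

\begin{lemma}\label{l:G}
There are nonempty open sets $\Oo_i\subset M$ and maps $u_i:M\times(0,1]\to\I$ $(i\in\w)$ with $\max_iu_i\equiv1$ such that the formula
$$G\bigl(K,t,(S_i)\bigr)=K\cup\bigcup_{i\in\w}\lambda\bigl(K,S_i,u_i(K,t)\bigr)$$
defines a map $G:M\times(0,1]\times\prod_i\Oo_i\to M$. Its value $L=G(K,t,(S_i))$ satisfies:
\begin{itemize}
\item[(G1)] $d(L,K)<t$, and $d(S_i,K)<t$ whenever $u_i(K,t)=1$;
\item[(G2)] $L$ is the union of $K$, a finite set, and the finitely many $S_i$ with $u_i(K,t)=1$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\lambda(K_0,K_0,s)=K_0$ for all $s$ in the compact interval $\I$, each point $(K_0,t_0)\in M\times(0,1]$ has an open neighborhood $U$, and $K_0$ has an open neighborhood $\Oo$, such that
$$d(\lambda(K,S,s),K)<t\quad\text{for all }(K,t)\in U,\ S\in\Oo,\ s\in\I.$$
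Choose such pairs $(U_i,\Oo_i)$ and a locally finite partition of unity $(\phi_i)_{i\in\w}$ on $M\times(0,1]$ with $\phi_i=0$ off $U_i$. Put $u_i=\phi_i/\max_j\phi_j$.

Terms with $u_i(K,t)=0$ are equal to $K$, so the union is locally a finite one and $G$ is continuous. Every term is at distance less than $t$ from $K$, hence so is $L$. Terms with $u_i(K,t)=1$ are equal to $S_i$. This gives (G1), and (G2) follows from \eqref{e:fin}.
\end{proof}

\begin{lemma}\label{l:Z}
$\Hh(X)$ is covered by countably many $Z$-sets of $M$.
\end{lemma}

\begin{proof}
A countable compactum has an isolated point, so it belongs to one of the sets
$$Z_k=\{K\in M:d(x,K\setminus\{x\})\ge1/k\text{ for some }x\in K\},\qquad k\in\N.$$
These are closed: if $K_n\to K$ and $x_n$ witnesses $K_n\in Z_k$, then a cluster point of $(x_n)$ witnesses $K\in Z_k$.

Finite unions of arcs are dense in $M$, so we can fix such a union $S_i$ in each $\Oo_i$. Let $0<t<1/(2k)$. By (G1) and (G2), the set $L=G(K,t,(S_i))$ contains some $S_i$ with $d(L,S_i)<2t$. The open $2t$-ball about any point of $L$ meets $S_i$, and hence contains infinitely many points of $L$. Thus the map $K\mapsto L$ is $t$-close to the identity and misses $Z_k$.
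\end{proof}

\begin{lemma}\label{l:mark}
The pair $(M,\A(X))$ has a $C$-marking for every $C\subset Q$ in the class of $\A$.
\end{lemma}

\begin{proof}
Take $r$ from Lemma~\ref{l:r}. Choose a finite set $E_i\in\Oo_i$ and an open ball $O_i\subset X$, centered at a point of $E_i$, so small that $E_i\cup S\in\Oo_i$ for all compact $S\subset O_i$. Then choose, by induction, embeddings
\begin{equation}\label{e:arcs}
\alpha_i:\J\to O_i\setminus\{\alpha_j(0):j<i\}.
\end{equation}
For $(K,q,t)\in M\times Q\times(0,1]$, put
$$v_i=\prod_{j<i}\bigl(1-u_j(K,t)\bigr),\qquad S_i=E_i\cup\alpha_i\bigl(v_i\cdot r(q)\bigr),\qquad\Psi(K,q,t)=G\bigl(K,t,(S_i)\bigr).$$
The map $\Psi$ is continuous. Let $i$ be the least index with $u_i(K,t)=1$. Then $v_i>0$, whereas for $j>i$ we have $v_j=0$, so that $S_j$ is finite. By (G2),
\begin{equation}\label{e:one}
\Psi(K,q,t)=K\cup\alpha_i\bigl(v_i\cdot r(q)\bigr)\cup(\text{a finite set}).
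\end{equation}
We show that
$$\Phi(K,q,t)=\Psi\bigl(H(K,t/2),q,t/2\bigr)$$
is a $C$-marking. Condition (M1) follows from (G1). By \eqref{e:one}, $\Phi(K,q,t)$ is the union of a finite set and a copy $\alpha_i(v\cdot r(q))$ of $r(q)$, where $v>0$. So (M3) follows from (R1).

(M2). Suppose that $\alpha_i(v\cdot r(q))$ and $\alpha_j(\tilde v\cdot r(\tilde q))$ differ by a finite set, where $v,\tilde v>0$ and, say, $j\le i$. The point $\alpha_j(0)$ is an accumulation point of the second set, hence of the first, so it lies in $\alpha_i(\J)$. By \eqref{e:arcs}, $j=i$. Now (R2) gives $q=\tilde q$.

(M4). Let $L_n=\Phi(K_n,q_n,t_n)\to L\in\A(X)$, $q_n\to q$ and $t_n\to t>0$. The sets $H(K_n,t_n/2)\subset L_n$ all lie in the compactum $L\cup\bigcup_nL_n$, so a subsequence of them converges to some $K\in M$. Then $L=\Psi(K,q,t/2)$ contains a copy of $r(q)$, by \eqref{e:one}. Hence $1\le|r(q)'|\le|L'|$. It follows that $r(q)\in\A(\J)$, that is, $q\in C$.
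\end{proof}

We arrive at the characterizations. A connected, locally compact metric space is Polish, so both cases of \cite[Theorem 8.5]{BKO} are included.

\begin{theorem}\label{t:main}
Let $X$ be a nondegenerate, connected, locally connected Polish space, and let $n\in\N$. Then
$$\A_\w(X)\cong\Sigma_4,\qquad\A_{\w+1}(X)\cong\Hh(X)\cong\Hh(\I),\qquad\A_n(X)\cong\Pi_3\cong c_0.$$
If $X$ is compact, then
\begin{itemize}
\item $(\K(X),\A_\w(X))\cong(Q,\Sigma_4)$,
\item $(\K(X),\A_{\w+1}(X))\cong(\K(X),\Hh(X))\cong(\K(\I),\Hh(\I))$,
\item $(\K(X),\A_n(X))\cong(Q,\Pi_3)$.
\end{itemize}
\end{theorem}

\begin{proof}
By Fact~\ref{f:hyp} and Lemmas~\ref{l:class}, \ref{l:Z} and~\ref{l:mark}, Theorem~\ref{t:crit} applies to $(\K(X),\A(X))$. So $\A(X)$ is an absorbing AR for the class of $\A$. If $X$ is compact, then $\K(X)\cong Q$ and the pair is absorbing. In particular, this holds for $X=\I$. The homeomorphisms now follow from Theorems~\ref{t:model} and~\ref{t:uniq} and, for $c_0$, from the fact that $c_0$ is a $\mathbf\Pi^0_3$-absorbing AR~\cite{DMM}.
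\end{proof}

\end{document}
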